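\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Deep Boltzmann machines: a short proof of annealing at arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Alberici, Contucci and Mingione: the quenched and annealed pressures of a random deep Boltzmann machine agree, at any depth, whenever the largest zero of a certain matching polynomial is at most one. The quenched pressure is bounded from below by evaluating a single convex function at three points. No interpolation, no concentration inequality and no result on the Sherrington-Kirkpatrick model is needed. The equivalent descriptions of the region are reduced to the positivity of one tridiagonal matrix. Short proofs of the localisation of the layers and of the uniqueness of the replica symmetric solution are included.
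\end{abstract}

\section{Introduction and results}

In a multi-species spin glass the spins are divided into groups, and the variance of a coupling depends on the two groups it joins. When the matrix of variances is positive semidefinite, the pressure is given by a Parisi formula \cite{BCMT,Pan}. The deep Boltzmann machine [DBM], where $K$ groups form a chain and only neighbours interact, is outside this class. General formulas for such non-convex models have been obtained only recently \cite{CIM,BM}.

The high temperature phase of the DBM was understood earlier. In \cite{ABCM} the pressure was compared with that of $K$ Sherrington-Kirkpatrick models [SK]. This gave an annealed region, which was made explicit for $K\le4$. The main result of Alberici, Contucci and Mingione \cite[Theorem 4.1 and Proposition 4.1]{ACM} controls this region at every depth, through the largest zero $\rho$ of a matching polynomial. Their proof has three ingredients: the interpolation with SK models, the theorem of Aizenman, Lebowitz and Ruelle \cite{ALR}, and the interlacing theory of Heilmann and Lieb \cite{HL}.

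Two other routes are known. One is the second moment method, applied to $K=2$ in \cite{BGG}. In its standard form \cite{Tal} it reaches the quenched pressure through the Paley-Zygmund inequality and Gaussian concentration. The other is the quadratic replica coupling of \cite{GTq}, by which Dey and Wu \cite{DW} control the overlaps of multi-species models with invertible variance matrix in the region $\rho<1$.

Here we prove the full statement of \cite{ACM}, including the boundary $\rho=1$ and layers of vanishing density, without any of these tools (Theorem \ref{main}). The key is Lemma \ref{key}, which bounds a quenched pressure by a two-replica average using only the inequalities of H\"older and Jensen and a translation of the Gaussian measure. Bounds of this form are known. Toninelli \cite{Ton} and Lacoin \cite{Lac} obtain them by interpolation and a differential inequality, and a sharper one follows from a convexity theorem that Chen \cite{Chen} proves by stochastic control. The translation is the familiar size-biasing, or planting, device (see e.g.\ \cite{Bir}). Our contribution is the direct derivation, which we have not seen elsewhere. The linear algebra we use is classical.

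We also shorten the proofs of two companion results of \cite{ACM}: the localisation of the layers, and the uniqueness of the replica symmetric solution with centred Gaussian fields. The latter was extended to general irreducible models by Kim \cite{Kim}, using concavity. We use instead the classical ratio argument for sublinear monotone maps \cite{Kra}.

Section \ref{sec:def} fixes the notation. Section \ref{sec:lb} contains the lemma, and Section \ref{sec:ann} the main theorem and the localisation. Section \ref{sec:rs} treats the replica symmetric equation. The comparison with SK models \cite[Theorem 3.1]{ACM} is no longer needed for these results. Since it holds at all temperatures and has independent interest, Appendix \ref{app} gives a compact proof, which is still by interpolation.

\section{Definitions}\label{sec:def}

Let $K\ge2$. The set $\{1,\dots,N\}$ is divided into layers $L_1,\dots,L_K$ of sizes $N_1,\dots,N_K\geq1$, with
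\[
\lambda_p^{(N)}\equiv N_p/N\;\longrightarrow\;\lambda_p\in[0,1]\qquad\text{as }N\to\infty .
\]
Fix inverse temperatures $\beta\in(0,\infty)^{K-1}$. Terms containing $\beta_0$ or $\beta_K$ are always understood to be absent. The letter $z$ denotes a standard Gaussian variable.

\begin{definition}
Given independent standard Gaussian couplings $J_{ij}$, the Hamiltonian and the quenched pressure of the DBM at zero field are
\[
H(\sigma)\equiv-\sqrt{\frac2N}\,\sum_{p=1}^{K-1}\beta_p\sum_{i\in L_p,\;j\in L_{p+1}}J_{ij}\,\sigma_i\sigma_j\,,
\qquad
P_N\equiv\frac1N\,\E\log\sum_{\sigma\in\{-1,1\}^N}e^{-H(\sigma)} .
\]
\end{definition}

\begin{definition}
Let $S$ and $M$ be the $K\times K$ matrices with entries
\[
S_{p,p+1}=S_{p+1,p}=2\beta_p^2\sqrt{\lambda_p\lambda_{p+1}}\,,\qquad
M_{p,p+1}=2\beta_p^2\lambda_{p+1}\,,\qquad M_{p+1,p}=2\beta_p^2\lambda_p\,,
\]
all other entries being zero. Let $\rho=\rho(\beta,\lambda)\geq0$ be the largest eigenvalue of $S$, and set $c\equiv\sum_{p<K}\lambda_p\beta_p^2\lambda_{p+1}$. We write $S_N,\rho_N,c_N$ for the same objects with $\lambda^{(N)}$ in place of $\lambda$. They converge to $S,\rho,c$.
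\end{definition}

\begin{remark}
In terms of the rescaled overlaps $x_p\equiv N_p^{-1/2}\sum_{i\in L_p}\sigma_i\tau_i$, the covariance of $H$ is
\begin{equation}\label{cov}
C(\sigma,\tau)\equiv\E\,H(\sigma)H(\tau)=\tfrac12\,x^TS_N\,x\,,\qquad C(\sigma,\sigma)=2Nc_N .
\end{equation}
Hence $N^{-1}\log\E\sum_\sigma e^{-H(\sigma)}=\log2+c_N$, and the limiting annealed pressure is $\log 2+c$.
\end{remark}

The next two objects are those used in \cite{ACM} to describe the annealed region.

\begin{definition}
For $a\in(0,\infty)^{K-1}$ define $\theta_p(a)\ge0$ by
\[
\theta_p(a)^2\equiv\lambda_p\Big(\frac{\beta_{p-1}^2}{a_{p-1}}+a_p\,\beta_p^2\Big),\qquad p=1,\dots,K .
\]
The region $A_K$ consists of the pairs $(\beta,\lambda)$ for which some $a$ satisfies $\theta_p(a)^2<1/2$ for all $p$.
\end{definition}

\begin{definition}
With $t_p\equiv4\lambda_p\beta_p^4\lambda_{p+1}$, the matching polynomials of the chain are given by
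\begin{equation}\label{rec}
\Delta_0(\xi)=1,\qquad\Delta_1(\xi)=\xi,\qquad\Delta_{p+1}(\xi)=\xi\,\Delta_p(\xi)-t_p\,\Delta_{p-1}(\xi).
\end{equation}
\end{definition}

\section{A lower bound for the quenched pressure}\label{sec:lb}

The bound holds for any finite Gaussian system.

\begin{lemma}\label{key}
Let $\mu$ be a probability measure on a finite set, and let $(X_\sigma)$ be a centred Gaussian vector indexed by that set, with covariance $\Gamma$. Put $w_\sigma\equiv e^{X_\sigma-\Gamma(\sigma,\sigma)/2}$ and $W\equiv\sum_\sigma\mu(\sigma)\,w_\sigma$. Then for every $s>1$
\begin{equation}\label{keyineq}
\E\log W\;\ge\;-\frac1{s-1}\,\log\sum_{\sigma,\tau}\mu(\sigma)\mu(\tau)\,e^{s\Gamma(\sigma,\tau)} .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality the function
\[
\phi(r)\equiv\sum_\sigma\mu(\sigma)\;\E\log\sum_\tau\mu(\tau)\,w_\tau\,e^{r\Gamma(\sigma,\tau)}
\]
is convex. We look at it at $r=0$, $1$ and $s$.

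At $r=0$ we have $\phi(0)=\E\log W$.

For $r=1$, write $X_\sigma=g\cdot b_\sigma$ with $g$ a standard Gaussian vector. Multiplying the density of $g$ by $w_\sigma=e^{g\cdot b_\sigma-|b_\sigma|^2/2}$ translates $g$ by $b_\sigma$, and so multiplies each $w_\tau$ by $e^{\Gamma(\sigma,\tau)}$. Since $\E W=1$, Jensen's inequality gives
\[
\phi(1)=\sum_\sigma\mu(\sigma)\,\E[w_\sigma\log W]=\E[W\log W]\ge0 .
\]

At $r=s$, Jensen's inequality and $\E w_\tau=1$ give $\phi(s)\le\log\sum_{\sigma,\tau}\mu(\sigma)\mu(\tau)\,e^{s\Gamma(\sigma,\tau)}$.

By convexity $0\le s\,\phi(1)\le(s-1)\,\phi(0)+\phi(s)$, and \eqref{keyineq} follows.
\end{proof}

\section{The annealed region of the DBM}\label{sec:ann}

The following statement combines Theorem 4.1 and Proposition 4.1 of \cite{ACM}.

\begin{theorem}\label{main}
(a) If $\rho\le1$, then $\lim_{N\to\infty}P_N=\log2+c$.

\smallskip\noindent
(b) The number $\rho$ is the largest zero of $\Delta_K$ and the spectral radius of $M$. Moreover these three conditions are equivalent:
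\begin{itemize}
\item[i)] $(\beta,\lambda)\in A_K$;
\item[ii)] $\Delta_p(1)>0$ for $p=2,\dots,K$;
\item[iii)] $\rho<1$.
\end{itemize}
In particular, since $\rho$ is continuous, the quenched and annealed pressures agree on the closure of $A_K$.
\end{theorem}

\begin{proof}[Proof of (a)]
Jensen's inequality gives $P_N\le\log2+c_N$. For the lower bound, fix $u\in(0,1)$ and take $N$ so large that $\gamma\equiv u\rho_N<1$.

Let $\langle\cdot\rangle$ be the uniform average over pairs $(\sigma,\tau)$. Under it the $x_p$ are independent, and each is a normalised sum of independent signs. Using $\cosh y\le e^{y^2/2}$,
\[
\big\langle e^{\gamma x_p^2/2}\big\rangle=\E\,\big\langle e^{\sqrt\gamma\,z\,x_p}\big\rangle
=\E\cosh^{N_p}\!\Big(z\sqrt{\gamma/N_p}\Big)\le\E\,e^{\gamma z^2/2}=(1-\gamma)^{-1/2} .
\]
By \eqref{cov} we have $uC\le\frac\gamma2\sum_px_p^2$, so
\begin{equation}\label{two}
\big\langle e^{uC}\big\rangle\le(1-u\rho_N)^{-K/2} .
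\end{equation}

The function $r\mapsto\E\log\sum_\sigma e^{-rH(\sigma)}$ is convex and even, so its value at $1$ is at least its value at $u$. Apply Lemma \ref{key} with $\mu$ uniform, $X=-uH$ and $s=1/u$. Then $s\Gamma=uC$ and $\sum_\sigma e^{-uH(\sigma)}=2^Ne^{Nu^2c_N}\,W$. With \eqref{two} we obtain
\[
P_N\;\ge\;\log2+u^2c_N-\frac{K}{2N}\;\frac{u}{1-u}\,\log\frac1{1-u\rho_N}\,.
\]
Let $N\to\infty$ and then $u\uparrow1$.
\end{proof}

\begin{proof}[Proof of (b)]
We have $S_{p,p+1}S_{p+1,p}=M_{p,p+1}M_{p+1,p}=t_p$. Expanding along the last row, the leading principal minors of $\xi I-S$ and of $\xi I-M$ therefore obey \eqref{rec}, and equal $\Delta_p(\xi)$. So $S$ and $M$ both have characteristic polynomial $\Delta_K$. Its zeros are real because $S$ is symmetric, and they are symmetric about $0$ because $\Delta_K$ is even or odd. This proves the first claim.

ii)$\,\Leftrightarrow\,$iii). Both say that $I-S$ is positive definite, the former by Sylvester's criterion.

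i)$\,\Rightarrow\,$iii). For every $x\in\R^K$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
x^TSx\;\le\;2\sum_{p=1}^{K-1}\beta_p^2\Big(a_p\lambda_p\,x_p^2+\frac{\lambda_{p+1}}{a_p}\,x_{p+1}^2\Big)=2\sum_{p=1}^K\theta_p(a)^2\,x_p^2 .
\end{equation}
Hence $\rho\le2\max_p\theta_p(a)^2$.

iii)$\,\Rightarrow\,$i). Let $\mathbf 1=(1,\dots,1)^T$. Since $\rho<1$, the series $y\equiv\sum_{n\ge0}(M^T)^n\mathbf 1$ converges. It satisfies $y_p\ge1$ and $M^Ty=y-\mathbf1$. With $a_p\equiv y_{p+1}/y_p$ we get
\[
2\,\theta_p(a)^2=\frac{2\lambda_p\big(\beta_{p-1}^2\,y_{p-1}+\beta_p^2\,y_{p+1}\big)}{y_p}=\frac{(M^Ty)_p}{y_p}=1-\frac1{y_p}<1 .\qedhere
\]
\end{proof}

\begin{remark}
If $\rho<1$, the same computation with $X=-H$ and a fixed $s>1$ such that $s\rho<1$ gives $P_N=\log2+c_N+O(1/N)$.
\end{remark}

The shapes $\lambda$ that make $\rho$ largest \cite[Proposition 4.2\,i)]{ACM} can be read from a trace.

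\begin{proposition}
Let $\hat\beta\equiv\max_p\beta_p$. Then $\rho\le\hat\beta^2$. Equality holds if and only if the layers with $\lambda_p>0$ are two or three consecutive ones, the links between them have $\beta_p=\hat\beta$, and the odd layers have total density $1/2$.
\end{proposition}

\begin{proof}
Let $\lambda_{\rm o}$ and $\lambda_{\rm e}=1-\lambda_{\rm o}$ be the total densities of the odd and of the even layers. The spectrum of $S$ is symmetric about $0$, so
\[
\rho^2\le\tfrac12\operatorname{tr}S^2=4\sum_p\beta_p^4\,\lambda_p\lambda_{p+1}\le4\hat\beta^4\sum_p\lambda_p\lambda_{p+1}\le4\hat\beta^4\,\lambda_{\rm o}\lambda_{\rm e}\le\hat\beta^4 .
\]
Call a layer occupied if $\lambda_p>0$. The last three inequalities are equalities exactly when, respectively, $\beta_p=\hat\beta$ on each link between occupied layers, each occupied odd layer is adjacent to each occupied even layer, and $\lambda_{\rm o}=1/2$. On a chain these are the stated conditions. Under them $S$ has rank two, so the first inequality is an equality as well.
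\end{proof}

\section{The replica symmetric equation for the DBM}\label{sec:rs}

Suppose that the spins of layer $p$ are subject to centred Gaussian fields of variance $v_p>0$. The replica symmetric consistency equation is then
\begin{equation}\label{rs}
q_p=\psi\big((Mq)_p+v_p\big),\quad p=1,\dots,K,\qquad\text{where }\psi(y)\equiv\E\tanh^2(z\sqrt y).
\end{equation}
The next result is \cite[Theorem 5.1]{ACM}. The proof uses only that $M$ has non-negative entries.

\begin{theorem}
Equation \eqref{rs} has exactly one solution in $[0,1]^K$.
\end{theorem}

\begin{proof}
The function $\psi$ is continuous and strictly increasing, with values in $[0,1)$. Hence the iterates of \eqref{rs} started at $q=0$ increase to a solution, and every solution has positive entries. Since $\tanh$ is odd and concave on $[0,\infty)$, we also have $\psi(\kappa y)\le\kappa\,\psi(y)$ for $\kappa\ge1$.

Let $q,q'$ be solutions, and let $\kappa\equiv\max_l q_l/q'_l$ be attained at $l=p$. If $\kappa>1$, then
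\[
q_p\le\psi\big(\kappa\,(Mq')_p+v_p\big)<\psi\big(\kappa\,(Mq')_p+\kappa\,v_p\big)\le\kappa\,q'_p=q_p\,,
\]
which is impossible. So $q\le q'$ entrywise, and by symmetry $q=q'$.
\end{proof}

\appendix
\section{Comparison with SK models}\label{app}

Add the term $\sum_ih_i\sigma_i$ to the exponent in $P_N$, and call the resulting pressure $P_N(h)$. The fields $h_i$ are independent of each other and of the couplings, and for $i\in L_p$ they are copies of an integrable variable $h^{(p)}$.

The SK Hamiltonian on $n$ spins is the centred Gaussian process with covariance $n^{-1}(\sum_i\sigma_i\tau_i)^2$. Let $P_n^{\rm SK}(\theta,h^{(p)})$ be its quenched pressure at inverse temperature $\theta$, with fields distributed as $h^{(p)}$. It converges as $n\to\infty$ \cite{GT}, and we denote the limit by $P^{\rm SK}(\theta,h^{(p)})$. The following is \cite[Theorem 3.1]{ACM}, and the argument is in substance that of \cite{ABCM,ACM}.

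\begin{theorem}
For every $a\in(0,\infty)^{K-1}$, writing $\theta_p=\theta_p(a)$,
\[
\liminf_{N\to\infty}P_N(h)\;\ge\;c+\sum_{p=1}^K\lambda_p\Big(P^{\rm SK}(\theta_p,h^{(p)})-\frac{\theta_p^2}2\Big).
\]
\end{theorem}

\begin{proof}
Let $Y$ be a sum of SK Hamiltonians on the layers, the $p$-th one multiplied by $\theta_p$, all independent of each other, of $H$ and of the fields. Its covariance is $\sum_p\theta_p^2x_p^2$. By \eqref{cov}, \eqref{amgm} and $|x|^2\le N$,
\[
D(\sigma,\tau)\equiv C(\sigma,\tau)-\sum_p\theta_p^2x_p^2\;\le\;\tfrac N2\,\|S_N-S\| .
\]
Let $\varphi(t)$ be the quenched pressure of $\sqrt t\,H+\sqrt{1-t}\,Y$ with the fields $h_i$, and let $\langle\cdot\rangle_t$ be the corresponding Gibbs average over two replicas. Gaussian integration by parts gives, for $0<t<1$,
\[
\varphi'(t)=\frac1{2N}\,\E\big\langle D(\sigma,\sigma)-D(\sigma,\tau)\big\rangle_t\;\ge\;c_N-\frac12\sum_p\lambda_p^{(N)}\theta_p^2-\frac14\,\|S_N-S\| .
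\]
Now $\varphi(1)=P_N(h)$ and $\varphi(0)=\sum_p\lambda_p^{(N)}P^{\rm SK}_{N_p}(\theta_p,h^{(p)})$. Integrate over $t$ and let $N\to\infty$. Layers with $\lambda_p=0$ contribute nothing, because $P_n^{\rm SK}$ is bounded in $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} M. Aizenman, J. L. Lebowitz, D. Ruelle, \emph{Some rigorous results on the Sherrington-Kirkpatrick spin glass model}, Commun. Math. Phys. 112 (1987).

\bibitem{ABCM} D. Alberici, A. Barra, P. Contucci, E. Mingione, \emph{Annealing and replica-symmetry in deep Boltzmann machines}, J. Stat. Phys. 180 (2020).

\bibitem{ACM} D. Alberici, P. Contucci, E. Mingione, \emph{Deep Boltzmann machines: rigorous results at arbitrary depth}, arXiv:2004.04495. Statement numbers refer to the preprint of April 2020.

\bibitem{BCMT} A. Barra, P. Contucci, E. Mingione, D. Tantari, \emph{Multi-species mean field spin glasses. Rigorous results}, Ann. Henri Poincar\'e 16 (2015).

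\bibitem{BGG} A. Barra, G. Genovese, F. Guerra, \emph{Equilibrium statistical mechanics of bipartite spin systems}, J. Phys. A 44 (2011).

\bibitem{Bir} M. Birkner, \emph{A condition for weak disorder for directed polymers in random environment}, Electron. Commun. Probab. 9 (2004).

\bibitem{BM} J. Boursier, J.-C. Mourrat, \emph{Free energy of non-convex multi-species Ising spin glasses with external fields}, arXiv:2610.18350.

\bibitem{CIM} H.-B. Chen, V. Issa, J.-C. Mourrat, \emph{Free energy of non-convex multi-species spin glasses with centered Ising spins}, arXiv:2606.16636.

\bibitem{Chen} W.-K. Chen, \emph{A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses}, arXiv:2311.08351.

\bibitem{DW} P. S. Dey, Q. Wu, \emph{Fluctuation results for multi-species Sherrington-Kirkpatrick model in the replica symmetric regime}, arXiv:2012.13381.

\bibitem{GTq} F. Guerra, F. L. Toninelli, \emph{Quadratic replica coupling in the Sherrington-Kirkpatrick mean field spin glass model}, J. Math. Phys. 43 (2002).

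\bibitem{GT} F. Guerra, F. L. Toninelli, \emph{The thermodynamic limit in mean field spin glass models}, Commun. Math. Phys. 230 (2002).

\bibitem{HL} O. J. Heilmann, E. H. Lieb, \emph{Theory of monomer-dimer systems}, Commun. Math. Phys. 25 (1972).

\bibitem{Kim} H. Kim, \emph{On the de Almeida--Thouless transition surface in the multi-species SK model with centered Gaussian external field}, arXiv:2509.18066.

\bibitem{Kra} M. A. Krasnosel'skii, \emph{Positive Solutions of Operator Equations}, Noordhoff, 1964.

\bibitem{Lac} H. Lacoin, \emph{New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$}, arXiv:0901.0699.

\bibitem{Pan} D. Panchenko, \emph{The free energy in a multi-species Sherrington-Kirkpatrick model}, Ann. Probab. 43 (2015).

\bibitem{Tal} M. Talagrand, \emph{Mean Field Models for Spin Glasses}, Volumes I and II, Springer, 2011.

\bibitem{Ton} F. L. Toninelli, \emph{A replica-coupling approach to disordered pinning models}, arXiv:math-ph/0701063.

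\end{thebibliography}

\end{document}
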